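\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\PP{\mathcal P}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\d{\,{\rm d}}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\xx{\boldsymbol x}
\def\tf{r_{\mathsf f}}
\def\hb{\hat\beta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\keywords{Point processes, persistence diagram, identifiability, goodness-of-fit tests, Gibbs process, Henderson's theorem}
\subjclass[2020]{60D05; 60G55; 55N31; 62M30; 82B21}

\begin{document}
\title{Identifying the interaction of a point process from its persistence diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
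We show that the large-volume persistence diagram of a stationary Gibbs point process determines its pair potential whenever the potential has a soft repulsive core, as in the Lennard-Jones model. The result holds in every dimension $d\ge2$, at every activity and in every phase, and it uses only clusters and loops. We prove corresponding statements for the Poisson process, for step and convex potentials, and for log-Gaussian Cox and a class of determinantal processes. Consequently, a goodness-of-fit test based on persistent Betti numbers is consistent within these nonparametric families. Some model assumption is necessary: we construct a finitely dependent non-Poisson process that has the limiting diagrams of the Poisson process in all degrees. The main step is to show that large loops of very early birth are carried by round rings, whose energy is an Abel transform of the potential.
\end{abstract}
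\maketitle

\section{Introduction}

Topological data analysis describes a point pattern by growing balls around its points and recording when clusters merge and when loops appear and disappear. The record is the persistence diagram. In large windows, the diagram of a stationary ergodic point process converges after normalization to a deterministic measure \cite{HST}. Biscio, Chenavier, Hirsch and Svane \cite{BCHS} proposed to test a point process model by comparing the observed diagram with its expectation, and they proved a functional central limit theorem that calibrates such tests. Their evidence for the power of the tests comes from simulations. Behind it lies a basic question: do different models have different limiting diagrams?

In this paper, we answer this question for several of the main model classes of spatial statistics. Our principal result is that \emph{the limiting diagram determines the pair potential of a Gibbs process with a soft repulsive core}. More precisely, the clusters and loops seen up to radius $\tf$ determine the potential up to distance $2\tf$. The potential may have infinite range and an attractive part, and we assume neither uniqueness of the Gibbs measure nor any decay of correlations. The diagram also characterizes the Poisson process among Gibbs processes with non-negative or Lennard-Jones-type pair potentials, and it determines the covariance of an isotropic log-Gaussian Cox process. On the other hand, it does not characterize the Poisson process among all finitely dependent processes. These results connect two lines of research.

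First, there is by now an extensive limit theory for topological statistics under a given null model. It covers Poisson processes \cite{HST,KP}, cylindrical networks \cite{KH}, Gibbs processes \cite{HOS,Tada} and germ-grain models \cite{GM}; see \cite{FR} for the place of the resulting tests among goodness-of-fit methods. This theory controls the type I error. To our knowledge, there is no previous theorem showing that the limiting diagram identifies the interaction in a nonparametric family of point processes. The closest work concerns i.i.d.\ samples and is negative: Vishwanath, Fukumizu, Kuriki and Sriperumbudur \cite{VFKS} describe families of sampling densities with identical limiting persistent Betti numbers. For classical summary functions, well-known examples of non-identifiability are given in \cite{BS,BvdB}.

Second, recovering an interaction from structural data is a classical inverse problem of statistical mechanics. Henderson's theorem \cite{Hen} states that the density and the pair correlation function determine the pair potential. It was proved in infinite volume, for potentials of Lennard-Jones type, by Frommer, Hanke and Jansen \cite{FHJ}. Persistence diagrams are now used alongside pair correlations to describe disordered matter \cite{PNAS}, and our main theorem is the analogue of Henderson's theorem for this descriptor. Henderson's argument rests on the fact that the pair correlation function is the variable conjugate to the potential. No such duality is available for the diagram, so the proof has to be different.

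The proof has two steps. We first extract from the diagram the length distribution of the Gabriel edges. It shows that two potentials with the same diagram differ by a continuous function $\psi$. We then consider loops that are born before a time $b\downarrow0$ and survive a fixed time $t$. Such a loop needs about $\pi t/b$ points. The repulsive core acts as a line tension and forces these points onto a circle of radius $t$. Their mutual energy outweighs their interaction with the rest of the process, whatever the phase. Hence the average of $\psi$ over the chords of every circle vanishes, and Abel inversion gives $\psi=0$. Highly persistent cycles of Poisson processes were studied in \cite{BKS,BSk}, and Bobrowski and \v Skraba \cite{BSk} determined the asymptotically minimal number of points in such a cycle. For loops, we need the shape of the near-minimizers, which we obtain from a cone argument known from the Gehring link problem \cite{ES}.

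Section \ref{pdSec} introduces the limiting persistent Betti numbers. Section \ref{resSec} states the main results, Section \ref{exSec} lists models to which they apply, and Section \ref{disSec} describes what remains open. The proofs form Sections \ref{gibbsSec} and \ref{otherSec} of the appendix.

\section{Persistent Betti numbers in large windows}\label{pdSec}

\subsection{Clusters and loops}
Throughout, $d\ge2$, homology has coefficients in a fixed field, $o$ is the origin and $B_r(x)$ is a closed ball. For a finite set $\X\subset\R^d$, let $U_r(\X)=\bigcup_{x\in\X}B_r(x)$. The \v Cech complex $K_r(\X)$ consists of the subsets of $\X$ that fit into a ball of radius $r$. By the nerve theorem, the map $K_r(\X)\to U_r(\X)$ that is affine on each simplex is a homotopy equivalence \cite{EH}. For $0\le b\le t$, the \emph{persistent Betti number}
$$\beta_q^{b,t}(\X)=\operatorname{rank}\big(H_q(U_b(\X))\to H_q(U_t(\X))\big)$$
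counts the $q$-dimensional features that are born by time $b$ and die after time $t$. The features are clusters for $q=0$ and loops for $q=1$. We place no bound on their size. Adding a $q$-simplex to $K_b$ or a $(q+1)$-simplex to $K_t$ changes $\beta_q^{b,t}$ by at most one, and simplices of other dimensions have no effect.

\subsection{The limiting diagram}
All point processes in this paper are simple and stationary, with positive intensity and finite moments of all orders on bounded sets. Let $W_n$ be the centered cube of volume $n$ and put $\PP_n=\PP\cap W_n$. By the law of large numbers of Hiraoka, Shirai and Trinh \cite{HST}, the limit
$$\hb_q^{b,t}(\PP)=\lim_{n\to\infty}n^{-1}\E[\beta_q^{b,t}(\PP_n)]$$
exists for all $0\le b\le t$, and $n^{-1}\beta_q^{b,t}(\PP_n)\to\hb_q^{b,t}(\PP)$ almost surely if $\PP$ is ergodic. For $b\le b'$ and $t\le t'$, the difference $|\hb_q^{b',t'}-\hb_q^{b,t}|$ is at most the intensity of the $q$-simplices entering in $(b,b']$ plus that of the $(q+1)$-simplices entering in $(t,t']$. Hence $\hb_q$ is right-continuous. The limiting persistence diagram $\nu_q$ of \cite{HST} satisfies $\nu_q([0,b]\times(t,\infty])=\hb_q^{b,t}$ for almost all $b<t$, so $\nu_q$ and $\hb_q$ determine each other.

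Fix a horizon $\tf\in(0,\infty]$. We call $\PP^1$ and $\PP^2$ \emph{$\tf$-equivalent} if
$$\hb_q^{b,t}(\PP^1)=\hb_q^{b,t}(\PP^2)\qquad\text{for $q\in\{0,1\}$ and $0\le b\le t<\tf$.}$$
Since $\hb_0^{0,0}$ is the intensity, equivalent processes have the same intensity.

\section{Main results}\label{resSec}

A \emph{pair potential} is a measurable function $\phi:(0,\infty)\to(-\infty,\infty]$; the inverse temperature is absorbed in $\phi$. We call $\phi$ \emph{admissible} if it satisfies the following standard tail and stability conditions.
\begin{itemize}
\item[{\bf(T)}] There are $r_0>0$ and a non-increasing $g:[0,\infty)\to[0,\infty)$ with $\int_0^\infty g(r)r^{d-1}\d r<\infty$ such that $\phi\ge-g$ on $(0,\infty)$ and $\phi\le g$ on $[r_0,\infty)$.
\item[{\bf(S)}] Either $\phi\ge0$, or there are $a\in(0,1]$ and a non-increasing $f_0:(0,a]\to[0,\infty]$ with $\phi\ge f_0$ on $(0,a]$ and $\int_0^af_0(r)r^{d-1}\d r=\infty$.
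\end{itemize}
For $\xx=(x_1,\dots,x_m)$, put
$$H_\phi(\xx)=\sum_{i<j}\phi(|x_i-x_j|),\qquad h(x,\PP)=\sum_{y\in\PP}\phi(|x-y|).$$
A \emph{Gibbs process} with potential $\phi$ and activity $z>0$ is a stationary point process of finite intensity that satisfies the Georgii--Nguyen--Zessin equations \cite{NZ}: for all $m\ge1$ and measurable $F\ge0$,
\begin{equation}\label{gnz}
\E\Big[\sum_{\xx\in\PP^m_{\ne}}F(\xx,\PP\setminus\xx)\Big]=z^m\int e^{-H_\phi(\xx)}\,\E\Big[F(\xx,\PP)e^{-\sum_ih(x_i,\PP)}\Big]\d\xx .
\end{equation}
For admissible $\phi$, all moments are then finite by Lemma \ref{ruelle}. We do not assume that $\PP$ is ergodic or isotropic. Our main theorem requires one of the two potentials to have a \emph{soft core}.
\begin{itemize}
\item[{\bf(C)}] The potential is finite and locally bounded on $(0,\infty)$, and for some $r_1>0$ it is positive and non-increasing on $(0,r_1]$ with $\int_0^{r_1}\phi(r)\d r=\infty$.
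\end{itemize}

\begin{theorem}[The diagram determines the potential]\label{mainThm}
Let $\PP^1,\PP^2$ be Gibbs processes with admissible potentials $\phi_1,\phi_2$ and arbitrary activities. Assume that $\phi_1$ satisfies {\bf(C)}. If $\PP^1$ and $\PP^2$ are $\tf$-equivalent, then $\phi_1=\phi_2$ almost everywhere on $(0,2\tf)$.
\end{theorem}

In particular, the limiting diagrams in degrees 0 and 1 determine the intensity and the entire potential.

Next, we turn to potentials without a soft core. A \emph{step potential} equals $\infty$ on an interval $(0,\sigma)$ with $\sigma\ge0$, is finite and piecewise constant with finitely many jumps beyond $\sigma$, and vanishes beyond a finite range. We call $\phi$ \emph{square-convex} if it is bounded and $x\mapsto\phi(\sqrt x)$ is convex and non-increasing. We denote the chord average of a function $\psi$ over the circle of radius $t$ by
$$\bar\psi(t)=\int_0^1\psi(2t\sin\pi u)\d u .$$

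\begin{theorem}[Poisson, step and convex potentials]\label{bddThm}
The conclusion of Theorem \ref{mainThm} remains true if {\bf(C)} is replaced by any one of the following assumptions.
\begin{enumerate}
\item $\phi_1=0$, that is, $\PP^1$ is a Poisson process.
\item Both potentials are step potentials of range less than $2\tf$.
\item Both potentials are square-convex.
\end{enumerate}
Moreover, every Gibbs process with an admissible square-convex potential $\phi$ satisfies
\begin{equation}\label{tail}
\lim_{b\downarrow0}b^2\log\hb_1^{b,t}=-\frac{\pi^2t^2}2\,\bar\phi(t),\qquad t>0 .
\end{equation}
\end{theorem}

A log-Gaussian Cox process has random intensity $\lambda e^{Y(x)-c(0)/2}$, where $Y$ is a centered measurable Gaussian field with covariance $c(|x-x'|)$ \cite{MSW}. A determinantal process with real radial kernel $K$ has factorial moment densities $\det[K(|x_i-x_j|)]_{i,j}$, where the Fourier transform of $K(|\cdot|)$ takes values in $[0,1]$ \cite{LMR}. We take $c$ and $K$ to be continuous.

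\begin{theorem}[Cox and determinantal processes]\label{coxThm}\leavevmode
\begin{enumerate}
\item The covariances of two $\tf$-equivalent log-Gaussian Cox processes agree on $[0,2\tf)$.
\item The kernels of two $\tf$-equivalent determinantal processes agree on $[0,2\tf)$, provided that both are non-negative or both are real-analytic on $(0,\infty)$.
\end{enumerate}
\end{theorem}

The restriction to model classes cannot be removed.

\begin{theorem}[An invisible alternative]\label{blindThm}
For every homogeneous Poisson process $\PP$, there is a stationary, isotropic and finitely dependent point process $\PP'$ that is not Poisson and satisfies $\hb_q^{b,t}(\PP')=\hb_q^{b,t}(\PP)$ for all $q\ge0$ and $0\le b\le t$.
\end{theorem}

Finally, we apply these results to testing. Let $\tf<\infty$, let $\PP^0$ be an ergodic null model, and put
$$T_n=\sum_{q=0}^1\iint_{0\le b\le t<\tf}\big|n^{-1}\beta_q^{b,t}(\PP_n)-\hb_q^{b,t}(\PP^0)\big|\d b\d t .$$
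For $\alpha\in(0,1)$, we reject if $T_n$ exceeds its $(1-\alpha)$-quantile under $\PP^0$.

\begin{corollary}[Consistency]\label{testCor}
This test has level $\alpha$, and its power tends to one against every ergodic alternative that is not $\tf$-equivalent to $\PP^0$. In particular, if $\PP^0$ is a Poisson process or a Gibbs process with an admissible soft-core potential, then the test is consistent against every ergodic Gibbs process with an admissible potential that differs from the null potential on a non-null subset of $(0,2\tf)$. It is also consistent within the families of Theorems \ref{bddThm} and \ref{coxThm}, against ergodic alternatives whose potential, covariance or kernel differs on such a set.
\end{corollary}

\section{Examples of point processes}\label{exSec}

\subsection{Lennard-Jones and other soft-core processes}
Let $\theta>0$. The Lennard-Jones potential $\theta(r^{-12}-r^{-6})$ in dimensions $2\le d\le5$, the inverse powers $\theta r^{-p}$ with $p>d$, and the screened Coulomb potential $\theta e^{-r}/r$ are admissible and satisfy {\bf(C)}. Theorem \ref{mainThm} identifies each of them among all admissible potentials, at all temperatures and activities. The class is nonparametric: every locally bounded potential satisfying {\bf(T)} can be made to satisfy {\bf(S)} and {\bf(C)} by changing it on an arbitrarily short interval next to the origin.

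\subsection{Strauss processes and soft spheres}
The Strauss process used as an alternative in \cite{BCHS} has a step potential, as do hard spheres and the square-well model. Theorem \ref{bddThm} separates these models from each other and from complete spatial randomness. The Gaussian core potential $\theta e^{-r^2}$ and the potentials $\theta(1-r)_+^p$ with $p\ge1$ are square-convex. For them, inverting \eqref{tail} gives an explicit formula for the potential in terms of the loop diagram.

\subsection{Cox and determinantal processes}
Theorem \ref{coxThm} applies to all log-Gaussian Cox processes with a continuous isotropic covariance, with or without compact support. It also applies to the Gaussian, Whittle--Mat\'ern and Cauchy kernels of \cite{LMR}, which are non-negative, and to Bessel-type kernels, which are analytic.

\section{Discussion}\label{disSec}

The limiting persistence diagram loses information about a general point process, but it retains the full interaction in the model classes above. For Gibbs processes, this holds even where no central limit theorem is known.

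Our results do not cover all pairs of admissible potentials. With a hard core, loops of arbitrarily early birth do not exist, and for a general bounded potential the least energetic loop need not be round. In these cases we prove only that equivalent processes have potentials that differ by a continuous function, see \eqref{psi}. Moreover, Theorem \ref{mainThm} is qualitative. Its proof uses extremely rare loops and gives no useful bound on the window size needed to detect a given difference. Stability estimates, and an analogue for the Vietoris--Rips filtration, are natural next problems.

\section{Proofs of Theorems \ref{mainThm} and \ref{bddThm}}\label{gibbsSec}

We state five propositions, deduce the two theorems from them, and then prove the propositions. The letters $c,C$ denote positive constants that may change from line to line.

Two points of $\PP$ form a \emph{Gabriel pair} if the closed ball having their segment as a diameter contains no third point. Let $\G(I)$ be the mean number per unit volume of Gabriel pairs with distance in $I$.

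\begin{proposition}[Gabriel measure]\label{gabProp}
Any two $\tf$-equivalent point processes have the same measure $\G$ on $(0,2\tf)$.
\end{proposition}

\begin{proposition}[Gabriel density]\label{densProp}
For a Gibbs process with admissible potential $\phi$, the measure $\G$ has a density $r^{d-1}e^{-\phi(r)}y(r)$, where $y$ is continuous and strictly positive on $[0,\infty)$.
\end{proposition}

Thus, for $\tf$-equivalent Gibbs processes,
\begin{equation}\label{psi}
\phi_2=\phi_1+\psi\quad\text{a.e.\ on }(0,2\tf),\qquad\text{where $\psi=\log(y_2/y_1)$ is continuous on $[0,\infty)$.}
\end{equation}

For the second step, fix $t>0$ and put
$$s=2b,\qquad k=2\pi t/s .$$
Asymptotic notation refers to $s\downarrow0$. A \emph{chain} is a tuple $\xx=(x_1,\dots,x_m)$ of distinct points with $x_1=o$ and $|x_{i+1}-x_i|\le s$. It is an \emph{essential polygon} if also $|x_m-x_1|\le s$ and the closed polygonal curve through $x_1,\dots,x_m$ is not null-homologous in $U_t(\xx)$. Let $A_m\subset C_m\subset(\R^d)^{m-1}$ be the sets of essential polygons and of chains with $m$ vertices. For small $s$, all these sets have volume at most 1. Put
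$$Z_M(\phi)=\sum_{m\le M}\int_{A_m}e^{-H_\phi(\xx)}\d\xx,\qquad Y_M(\phi)=\int_{C_M}e^{-H_\phi(\xx)}\d\xx .$$

\begin{proposition}[Reduction to polygons]\label{polyProp}
For a Gibbs process with admissible potential $\phi$ and integers $M$ with $k\le M=O(k)$,
$$e^{-o(k^2)}Z_M(\phi)\le\hb_1^{b,t}\le e^{o(k^2)}\big(Z_M(\phi)+Y_M(\phi)\big).$$
If $\phi\ge0$, then also $\hb_1^{b,t}\le\sum_{m\ge3}z^m\int_{A_m}e^{-H_\phi(\xx)}\d\xx$.
\end{proposition}

For $\delta\in(0,1)$, write $M_\delta=\lceil(1+4\delta)k\rceil$.

\begin{proposition}[Short polygons are round]\label{roundProp}
Let $\psi$ be continuous on $[0,\infty)$ and let $\eta>0$. There is $\delta\in(0,1)$ such that, for all small $s$, every essential polygon $\xx$ with $m\le M_\delta$ vertices satisfies
$$m\ge(1-\eta)k,\qquad\operatorname{diam}\xx\le2t+\eta,\qquad\big|H_\psi(\xx)-\tfrac12k^2\bar\psi(t)\big|\le\eta k^2 .$$
\end{proposition}

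\begin{proposition}[Line tension]\label{tensProp}
Let $\delta\in(0,1)$ and $M=M_\delta$.
\begin{enumerate}
\item We have $Z_M(0)\ge e^{-o(k^2)}$.
\item Let $\phi_1$ be admissible and satisfy {\bf(C)}. There is a sequence $s\downarrow0$ along which
$$k^{-2}\log\big(Z_M(\phi_1)/Y_M(\phi)\big)\to\infty$$
for every admissible $\phi$ with $\phi\ge\phi_1-C$ almost everywhere near the origin.
\end{enumerate}
\end{proposition}

We also use Abel's inversion formula. Substituting $r=\rho\sin\pi u$ gives $\bar\psi(\rho/2)=\frac2\pi\int_0^\rho\psi(r)(\rho^2-r^2)^{-1/2}\d r$. Hence, by Fubini's theorem, for continuous $\psi$,
\begin{equation}\label{abel}
\int_0^a\frac{\rho\,\bar\psi(\rho/2)}{\sqrt{a^2-\rho^2}}\d\rho=\int_0^a\psi(r)\d r,\qquad a>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Let $\psi$ be as in \eqref{psi}, and fix $t<\tf$ and $0<\eta<2(\tf-t)$. Choose $\delta$ by Proposition \ref{roundProp} and put $M=M_\delta$. For small $s$, all essential polygons with at most $M$ vertices have diameter less than $2\tf$. So $H_{\phi_2}=H_{\phi_1}+H_\psi$ almost everywhere on the corresponding sets $A_m$, and
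\begin{equation}\label{compare}
\big|\log Z_M(\phi_1)-\log Z_M(\phi_2)-\tfrac12k^2\bar\psi(t)\big|\le\eta k^2 .
\end{equation}
Now let $s\downarrow0$ along the sequence in Proposition \ref{tensProp}(2), which applies to both $\phi=\phi_1$ and $\phi=\phi_2$. Together with \eqref{compare}, it shows that eventually $Y_M(\phi_i)\le Z_M(\phi_i)$ for $i=1,2$. Thus, by Proposition \ref{polyProp},
$$\log\hb_1^{b,t}(\PP^i)=\log Z_M(\phi_i)+o(k^2),\qquad i=1,2 .$$
The two left-hand sides are equal, so \eqref{compare} gives $|\bar\psi(t)|\le2\eta$. As $\eta$ and $t$ were arbitrary, $\bar\psi$ vanishes on $(0,\tf)$. By \eqref{abel}, $\psi$ vanishes on $(0,2\tf)$.
\end{proof}

The next proof and that of Proposition \ref{roundProp} use the following observation.

\begin{lemma}[Cone lemma]\label{cone}
Let $\Gamma$ be the curve of an essential polygon. For every $x\in\Gamma$, there are $x'\in\Gamma$ and a point $p$ on the segment $[x,x']$ with $\operatorname{dist}(p,\Gamma)>t-s$.
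\end{lemma}
\begin{proof}
Otherwise, the cone over $\Gamma$ with apex $x$ lies within distance $t-s$ of $\Gamma$, and hence in $U_t(\xx)$. Then $\Gamma$ is null-homotopic in $U_t(\xx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bddThm}]
{\bf Case (1).} By \eqref{psi}, $\phi_2$ is essentially bounded near the origin, so {\bf(S)} forces $\phi_2\ge0$. Suppose that $\psi\ge c$ on an interval $[a,a']\subset(0,2\tf)$ with $a<a'$, and fix $t\in(a'/2,\tf)$. Let $s$ be small and let $x_i$ be a vertex of an essential polygon. By Lemma \ref{cone}, some other vertex has distance more than $2t-3s>a'$ from $x_i$. Since steps have length at most $s$, at least $(a'-a)/s-1\ge ck$ vertices have a distance in $[a,a']$ from $x_i$. Hence $m\ge ck$ and $H_{\phi_2}\ge cmk$ almost everywhere on $A_m$. The last bound in Proposition \ref{polyProp} gives $\hb_1^{b,t}(\PP^2)\le e^{-ck^2}$. But $\hb_1^{b,t}(\PP^1)\ge e^{-o(k^2)}$ by Propositions \ref{polyProp} and \ref{tensProp}(1). This contradiction shows that $\psi=0$ on $(0,2\tf)$.

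{\bf Case (2).} By \eqref{psi}, the hard-core distances agree; call them $\sigma$. On $(\sigma,2\tf)$, the function $\psi$ is continuous and piecewise constant, and it vanishes beyond the two ranges. So it vanishes on the whole interval.

{\bf Case (3).} By \eqref{abel}, it suffices to prove \eqref{tail}, that is,
\begin{equation}\label{tail2}
\log\hb_1^{b,t}=-\tfrac12k^2\bar\phi(t)+o(k^2).
\end{equation}
By {\bf(T)}, the potential $\phi$ decreases to zero, and it extends to a uniformly continuous function on $[0,\infty)$. The lower bound in \eqref{tail2} follows from Propositions \ref{polyProp}, \ref{roundProp} and \ref{tensProp}(1). For $\phi=0$ the upper bound is trivial, so let $\phi(0)>0$.

Choose $a>0$ with $\phi\ge\phi(0)/2$ on $[0,a]$, and put $M=\lceil\kappa k\rceil$ for a large constant $\kappa$. In a chain with $M$ vertices, the pairs with $|i-j|\le a/s$ have total energy at least $c\kappa k^2$, where $c$ does not depend on $\kappa$. We fix $\kappa$ so large that $Y_M(\phi)\le e^{-k^2\bar\phi(t)/2}$ for small $s$.

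Next, consider an essential polygon with $m\le M$ vertices. Parametrize it by the piecewise linear map $\omega:\R/\Z\to\R^d$ with $\omega(i/m)=x_i$, which is $L$-Lipschitz for $L=ms$. We use the chord inequality of \cite{Luk,ACFGH}. By Parseval's identity and $|\sin j\theta|\le|j\sin\theta|$,
$$\int_0^1|\omega(u+v)-\omega(u)|^2\d u=\sum_{j\in\Z}4\sin^2(\pi jv)|\hat\omega_j|^2\le\frac{L^2}{\pi^2}\sin^2\pi v .$$
Put $F(x)=\phi(\sqrt x)$. Uniform continuity, Jensen's inequality and monotonicity of $F$ give
$$H_\phi(\xx)\ge\frac{m^2}2\iint\phi(|\omega(u+v)-\omega(u)|)\d u\d v-o(k^2)\ge\frac{e(L)}{2s^2}-o(k^2),$$
where $e(L)=L^2\bar\phi(L/2\pi)$.

We claim that $e$ is non-decreasing. With $\alpha=L^2/\pi^2$, we have $e(L)=2\pi\alpha\int_0^{\pi/2}F(\alpha\sin^2\theta)\d\theta$. Since $F$ is a non-negative mixture of the functions $(\rho-x)_+$, it suffices to treat one of them. Let $\theta_0\le\pi/2$ be the largest angle with $\alpha\sin^2\theta_0\le\rho$. The derivative of $e/2\pi$ with respect to $\alpha$ is
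$$\int_0^{\theta_0}(\rho-2\alpha\sin^2\theta)\d\theta\ge\alpha\int_0^{\theta_0}(\sin^2\theta_0-2\sin^2\theta)\d\theta=\alpha\cos\theta_0(\sin\theta_0-\theta_0\cos\theta_0)\ge0 .$$
This proves the claim. By Proposition \ref{roundProp}, $L\ge2\pi t-o(1)$ uniformly over essential polygons. So $H_\phi(\xx)\ge\frac12k^2\bar\phi(t)-o(k^2)$, and Proposition \ref{polyProp} yields the upper bound in \eqref{tail2}.
\end{proof}

\subsection{Proof of Proposition \ref{gabProp}}
Let $\X$ be finite and $0\le a<a'$. The long exact sequence of the pair $(K_{a'},K_a)$ gives
\begin{equation}\label{les}
\dim H_1(K_{a'},K_a)=\beta_1^{a',a'}-\beta_1^{a,a'}+\beta_0^{a,a}-\beta_0^{a',a'} .
\end{equation}
The two complexes have the same vertices. So $H_1(K_{a'},K_a)$ is spanned by the \emph{new} edges, those of length in $(2a,2a']$, modulo the boundaries of the triangles of $K_{a'}$.

If a new edge is not Gabriel, then a third point in its diametral ball spans with it a triangle of $K_{a'}$ whose other two edges are strictly shorter. By induction on the length, the new Gabriel edges span $H_1(K_{a'},K_a)$.

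Conversely, new edges that lie in no triangle of $K_{a'}$ are linearly independent in this group. Suppose that an edge of length $r>2a$ lies in a triangle of $K_{a'}$. The center of a ball of radius $a'$ containing the triangle is within $\sqrt{a'^2-a^2}$ of the midpoint of the edge. So the third vertex is within $r/2+\eta$ of the midpoint whenever $\eta\ge a'-a+\sqrt{a'^2-a^2}$.

Define $\G_\eta$ like $\G$, but with the radius of the diametral ball enlarged by $\eta$. Let $R(a,a')$ be the right-hand side of \eqref{les} with $\hb$ in place of $\beta$. We apply the two bounds to $\PP_n$. Pairs near $\partial W_n$ contribute $o(n)$ in expectation. Hence, for each $\eta>0$ and every sufficiently fine partition $0=a_0<\dots<a_J=t$,
$$\G_\eta((0,2t])\le\sum_{j<J}R(a_j,a_{j+1})\le\G((0,2t]).$$
By local finiteness, $\G_\eta\uparrow\G$ as $\eta\downarrow0$. So $\G((0,2t])$ is the limit of the middle sums as the mesh tends to zero. For $t<\tf$, these sums are the same for $\tf$-equivalent processes.\qed

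\subsection{Proof of Proposition \ref{densProp}}
We first control the influence of the surrounding configuration. Let $V(x)=\sum_{y\in\PP}\max(-\phi(|x-y|),0)$. Part (1) of the next lemma is a weak form of Ruelle's superstability estimates \cite{Rue}; stationarity permits a short proof.

\begin{lemma}\label{ruelle}
Let $\PP$ be a Gibbs process with admissible potential.
\begin{enumerate}
\item All moments of $\PP$ are finite on bounded sets, and $\kappa_m=\log\E[e^{mV(o)}]$ is finite and $o(m^2)$. Moreover, $\E[e^{-\sum_{i\le m}h(x_i,\PP)}]\le e^{\kappa_m}$ for all $x_1,\dots,x_m$.
\item For each $L>0$, there are a constant $C_L$ and an event of positive probability on which $\PP\cap B_L(o)=\emptyset$ and $h(x,\PP)\le C_L$ for all $x\in B_L(o)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The last assertion follows from H\"older's inequality and stationarity. If $\phi\ge0$, then $V=0$ and the factorial moment densities are at most $z^m$. Otherwise, extend $f_0$ from {\bf(S)} by zero, so that $\phi\ge f_0-C$.

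Let $Q_j=j+[0,1)^d$ for $j\in\Z^d$, and let $h_m$ be the infimum of $H_\phi$ over $m$ points in $Q_0$. For $\rho\le1$, at least $c\rho^dm^2$ ordered pairs of such points, including the diagonal pairs, have distance less than $\rho$. This follows by dividing $Q_0$ into small cubes and applying the Cauchy--Schwarz inequality. Integrating over the level sets of $f_0\wedge A$, for $A>0$, gives
$$2h_m\ge cm^2\int_0^1(f_0\wedge A)(r)\,r^{d-1}\d r-Am-Cm^2 .$$
Since $A$ is arbitrary, $h_m/m^2\to\infty$.

Put $N_j=\#(\PP\cap Q_j)$ and $w_j=g(\operatorname{dist}(Q_0,Q_j))$. Then $w=\sum_jw_j$ is finite by {\bf(T)}, and $V\le w\bar N$ on $Q_0$, where $\bar N=w^{-1}\sum_jw_jN_j$. By \eqref{gnz},
$$\P(N_0=m,\ \bar N\le4m)\le\e_m:=z^me^{-h_m+4wm^2}.$$
Let $\tau(m)=\E[N_0\one\{N_0>m\}]$, which is finite. We split according to whether $\bar N\le4N_0$ and obtain
$$\tau(m)\le\sum_{j>m}j\e_j+\tfrac14\E[\bar N\one\{\bar N>4m\}].$$
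By Jensen's inequality and stationarity,
$$\E[\bar N\one\{\bar N>4m\}]\le2\E[(\bar N-2m)_+]\le2\E[(N_0-2m)_+]\le2\tau(m).$$
Hence $\tau(m)\le2\sum_{j>m}j\e_j$, and $\P(N_0>m)$ decays faster than $e^{-Am^2}$ for every $A$. Consequently, $\log\E[e^{uN_0}]$ is finite and $o(u^2)$ as $u\to\infty$. Finally, $\E[e^{mV(o)}]\le\E[e^{mwN_0}]$, again by Jensen's inequality.

(2) Let $B=B_{L+r_0}(o)$. For some $m$, the event $\#(\PP\cap B)=m$ has positive probability. Applying \eqref{gnz} with $F=\one\{\xx\subset B,\ \PP\cap B=\emptyset\}$ shows that $\PP\cap B=\emptyset$ has positive probability. On this event, $h(x,\PP)\le\sum_{y\in\PP\setminus B}g(|y|-L)$ for all $x\in B_L(o)$. This sum has finite mean, so it suffices to choose $C_L$ large.
\end{proof}

By \eqref{gnz}, the measure $\G$ has the asserted density with
$$y(r)=\frac{z^2}2\int_{S^{d-1}}\E\big[e^{-h(ru/2,\PP)-h(-ru/2,\PP)}\one\{\PP\cap B_{r/2}(o)=\emptyset\}\big]\d u .$$
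This is positive by Lemma \ref{ruelle}(2). By Lemma \ref{ruelle}(1), the random variables under the expectation are bounded in $L^2$. So it remains to see that they are continuous in probability as functions of $r$.

For the indicator, this holds because a fixed sphere almost surely contains no point. Next, let $\lambda$ be the intensity. By {\bf(T)}, the points outside $B_R(o)$ contribute to $h(x,\PP)$ an amount that tends to zero in $L^1$ as $R\to\infty$, locally uniformly in $x$. The finitely many points inside contribute bounded factors to $e^{-h(x,\PP)}$, and
$$\E\Big[\sum_{y\in\PP\cap B_R(o)}\big|e^{-\phi(|x-y|)}-e^{-\phi(|x'-y|)}\big|\Big]=\lambda\int_{B_R(o)}\big|e^{-\phi(|x-y|)}-e^{-\phi(|x'-y|)}\big|\d y .$$
The right-hand side tends to zero as $x'\to x$, by continuity of translations in $L^1$.\qed

\subsection{Proof of Proposition \ref{polyProp}}
{\bf Upper bounds.} The group $H_1(U_b(\PP_n))$ is generated by the cycles of the graph that joins points of $\PP_n$ at distance at most $s$. A graph cycle that is not a translate of an essential polygon maps to zero in $H_1(U_t(\PP_n))$. So $\beta_1^{b,t}(\PP_n)$ is at most the number of translated essential polygons in $\PP_n$. For $\phi\ge0$, the last assertion now follows from \eqref{gnz}.

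In general, delete all edges that lie on a graph cycle with more than $M$ vertices. Each deletion lowers the dimension of the cycle space by at most one, and each deleted edge is the first edge of a path with $M$ distinct vertices. The remaining graph has only cycles with at most $M$ vertices. Hence $\beta_1^{b,t}(\PP_n)$ is at most the number of translated essential polygons with at most $M$ vertices plus the number of translated chains with $M$ vertices. By \eqref{gnz} and Lemma \ref{ruelle}(1),
$$\hb_1^{b,t}\le(1\vee z)^Me^{\kappa_M}\big(Z_M(\phi)+Y_M(\phi)\big),$$
and the prefactor is $e^{o(k^2)}$.

{\bf Lower bound.} Since $Ms$ is bounded, we can fix $L>Ms+2t$ independently of $s$. Consider the tuples $\xx\in\PP^m_{\ne}$ with $m\le M$ such that $\xx-x_1\in A_m$, $B_L(x_1)\subset W_n$, and $B_L(x_1)$ contains no other point of $\PP$. For each of them, $U_t(\xx)$ is a connected component of $U_t(\PP_n)$, and it contributes at least one to $\beta_1^{b,t}(\PP_n)$. Each component arises from at most $M!$ tuples. By \eqref{gnz} and Lemma \ref{ruelle}(2),
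$$\hb_1^{b,t}\ge\frac c{M!}(1\wedge z)^Me^{-C_LM}Z_M(\phi),$$
and the prefactor is $e^{-O(k\log k)}$.\qed

\subsection{Proof of Proposition \ref{roundProp}}
Suppose that the assertion fails. Then there are $s_j\downarrow0$ and essential polygons with $m_j$ vertices that violate it and satisfy $\limsup_jm_js_j\le2\pi t$. Let $\omega_j:\R/\Z\to\R^d$ be the piecewise linear parametrization that takes $i/m_j$ to the $i$th vertex. It is $m_js_j$-Lipschitz and passes through $o$. Along a subsequence, $m_js_j\to L\le2\pi t$ and $\omega_j$ converges uniformly to an $L$-Lipschitz curve $\omega$.

Fix $u\in\R/\Z$. We apply Lemma \ref{cone} at $\omega_j(u)$ and pass to a limit. This gives $u'$ and a point $p$ on the segment $[\omega(u),\omega(u')]$ with $|\omega(v)-p|\ge t$ for all $v$. The radial projection
$$\theta(v)=\frac{\omega(v)-p}{|\omega(v)-p|}$$
is a closed curve on the unit sphere, whose speed is at most $L/|\omega(v)-p|\le2\pi$. Since $\theta(u')=-\theta(u)$, each of its two arcs between $u$ and $u'$ has length at least $\pi$. The total length is at most $2\pi$, so equality holds throughout. Thus $L=2\pi t$, $|\omega-p|\equiv t$, $u'=u+1/2$, and both arcs are half great circles traversed at speed $2\pi$. In particular,
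$$|\omega(u+v)-\omega(u)|=2t|\sin\pi v|\qquad\text{for all }v .$$
This holds for every $u$. Therefore, along the subsequence, $m_j/k\to1$, the diameters tend to $2t$, and the Riemann sums $m_j^{-2}H_\psi$ tend to
$$\tfrac12\iint\psi(|\omega(u+v)-\omega(u)|)\d u\d v=\tfrac12\bar\psi(t).$$
This is a contradiction.\qed

\subsection{Proof of Proposition \ref{tensProp}}
{\bf A family of essential polygons.} Fix $J\ge4$ with $(J/\pi)\tan(\pi/J)<1+\delta$. For small $\e>0$, put $\sigma=(1-\e/2)s$. In a fixed plane, take the smallest regular $J$-gon whose inradius is at least $t+s$ and whose side length is a multiple of $\sigma$, and put one corner at $o$. Place points along it at spacing $\sigma$, starting from $o$. The perimeter is $2Jt\tan(\pi/J)+O(s)$, so for small $s$ and $\e$ the number $m$ of points is at most $(1+\delta)k$.

Let $E$ be the set of tuples obtained by moving each point other than $o$ by at most $\e s/4$. In these tuples, consecutive points have distance at most $s$. Let $\Pi$ be the affine $(d-2)$-plane through the center of the $J$-gon and orthogonal to its plane. All points have distance more than $t$ from $\Pi$, so $U_t(\xx)$ avoids $\Pi$, while the curve winds once around $\Pi$. Hence
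\begin{equation}\label{vol}
E\subset A_m,\qquad|E|\ge(c\e s)^{dm}.
\end{equation}
Taking $\e=s$ proves part (1).

{\bf The tension.} For part (2), let $f=\phi_1\one_{(0,r_1]}$. This function is finite and non-increasing. Moreover, $|\phi_1-f|\le C$, and $\phi\ge f-C$ almost everywhere on $(0,\infty)$. Define
$$T(s)=\sum_{\ell\ge1}f(\ell s),\qquad S(s)=\sum_{\ell\ge1}\min(\ell,M)f(\ell s).$$
The function $T$ is finite and non-increasing. Since $sT(s)\ge\int_s^{r_1}f\to\infty$, we have $k^2=o(kT(s))$. We also have
\begin{equation}\label{Sbound}
S(s')=o(kT(s'))\qquad\text{uniformly in }s'\in[s/2,s].
\end{equation}
Indeed, for fixed $\zeta>0$, the terms with $\ell\le\zeta k$ contribute at most $\zeta kT(s')$. There are $O(k)$ further non-zero terms, and each is at most $Mf(\zeta\pi t)=O(k)$.

In a chain, $|x_{i+\ell}-x_i|\le\ell s$. So, almost everywhere on $C_M$,
$$H_\phi(\xx)\ge\sum_{\ell\ge1}(M-\ell)_+f(\ell s)-CM^2=MT(s)-S(s)-CM^2 .$$
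Consequently,
\begin{equation}\label{Ybound}
\log Y_M(\phi)\le-(1+4\delta-o(1))kT(s).
\end{equation}

{\bf Choice of scales.} Put $\e=1/T(s)$ and $s'=(1-\e)s$. We claim that there are arbitrarily small $s$ with
\begin{equation}\label{borel}
T(s')\le(1+\delta)T(s).
\end{equation}
This is Borel's growth argument. If the claim fails, start from a small $s_0$ and iterate $s_{j+1}=(1-1/T(s_j))s_j$. Then $T(s_j)\ge(1+\delta)^jT(s_0)$, so $\sum_j1/T(s_j)<\infty$ and $s_j$ decreases to some $s_\infty>0$. This contradicts $T(s_j)\le T(s_\infty)<\infty$. From now on, $s\downarrow0$ along a sequence satisfying \eqref{borel}.

{\bf Energy on $E$.} There are three types of pairs of vertices.
\begin{itemize}
\item At most $m$ pairs come from a common side of the $J$-gon and are $\ell$ steps apart. Their distance is at least $\ell\sigma-\e s/2\ge\ell s'$.
\item Consider a pair from adjacent sides, at $\ell_1,\ell_2\ge1$ steps from the common corner, and put $\ell=\max(\ell_1,\ell_2)\le M$. The corner is not acute, so the distance is again at least $\ell s'$. For each $\ell$, there are at most $2J\ell$ such pairs.
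\item All other pairs come from disjoint sides, so their distances are bounded away from zero.
\end{itemize}
By \eqref{Sbound} and \eqref{borel}, every $\xx\in E$ therefore satisfies
$$H_{\phi_1}(\xx)\le mT(s')+2JS(s')+O(k^2)\le\big((1+\delta)^2+o(1)\big)kT(s).$$
Since eventually $1/s\le T(s)$, the bound \eqref{vol} gives $\log|E|\ge-O(k\log T(s))=-o(kT(s))$. Hence
$$\log Z_M(\phi_1)\ge-\big((1+\delta)^2+o(1)\big)kT(s).$$
Finally, $1+4\delta-(1+\delta)^2>\delta$. Comparing with \eqref{Ybound}, we find that eventually $\log(Z_M(\phi_1)/Y_M(\phi))\ge\delta kT(s)$. As $T(s)/k\to\infty$, this proves part (2).\qed

\section{Proofs of Theorems \ref{coxThm} and \ref{blindThm} and Corollary \ref{testCor}}\label{otherSec}

\subsection{Proof of Theorem \ref{coxThm}}
We may assume $\tf<\infty$. The two processes have the same intensity $\lambda$ and, by Proposition \ref{gabProp}, the same Gabriel measure on $(0,2\tf)$. Let $r<2\tf$, let $B=B_{r/2}(o)$, and let $x,x'$ be antipodal points of $\partial B$. The density of $\G$ is $\frac12|S^{d-1}|r^{d-1}j(r)$, where $j(r)$ is the density for having points at $x$ and $x'$ and no further point in $B$. So $j_1=j_2$ almost everywhere. Since $B$ has diameter $r$, the value $j(r)$ depends only on the covariance or kernel on $[0,r]$. We turn this into a Gronwall inequality. All constants are uniform in $r<2\tf$.

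{\bf Cox processes.} Write $\Lambda(u)=\lambda e^{Y(u)-c(0)/2}$. The Cameron--Martin formula gives
$$j(r)=\E\big[\Lambda(x)\Lambda(x')e^{-\int_B\Lambda}\big]=\lambda^2e^{c(r)}v(r),\qquad v(r)=\E\big[e^{-\int_Bw\Lambda}\big],$$
where $w(u)=e^{c(|u-x|)+c(|u-x'|)}$. By Jensen's inequality, $v$ is bounded away from zero. Put $\Delta(r)=\int_0^r|c_1-c_2|$. Replacing $w_1$ by $w_2$ changes $v$ by at most $\lambda\int_B|w_1-w_2|\le C\Delta(r)$.

To replace the field, take $Y_1,Y_2$ independent, and let $\Lambda_\theta$ be the intensity with mean $\lambda$ built from $\sqrt\theta\,Y_1+\sqrt{1-\theta}\,Y_2$. Gaussian integration by parts, in the form of Kahane's interpolation formula \cite{Kah}, gives
$$\frac{\rm d}{{\rm d}\theta}\E\big[e^{-\int_Bw\Lambda_\theta}\big]=\frac12\iint_{B^2}(c_1-c_2)(|u-u'|)\,w(u)w(u')\,\E\big[\Lambda_\theta(u)\Lambda_\theta(u')e^{-\int_Bw\Lambda_\theta}\big]\d u\d u' .$$
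The right-hand side is $O(\Delta(r))$. Hence, for almost every $r<2\tf$,
$$|c_1(r)-c_2(r)|=|\log v_1(r)-\log v_2(r)|\le C\Delta(r).$$
Gronwall's inequality yields $\Delta=0$ on $[0,2\tf)$.

{\bf Determinantal processes.} Let $K_B$ be the integral operator with kernel $K(|u-u'|)$ on $L^2(B)$. It is positive and of trace class, and $\|K_B\|<1$. Indeed, an eigenfunction with eigenvalue 1 would have its Fourier transform supported where that of $K(|\cdot|)$ equals 1. This set has finite measure, whereas the Fourier transform of a non-zero compactly supported function is non-zero almost everywhere. By monotonicity in $B$, the norms are bounded away from 1 for $r<2\tf$.

Hence $L=\sum_{j\ge1}K_B^j$ has a continuous, uniformly bounded kernel, and $D=\det(I-K_B)$ is bounded away from zero. Macchi's formula for the Janossy densities \cite{Mac} and the symmetry $L(x,x)=L(x',x')$ give
$$j(r)=D\,\big(L(x,x)^2-L(x,x')^2\big).$$
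Put $\Delta(r)=\int_0^r|K_1-K_2|$. The resolvent identity $L_1-L_2=(I+L_1)(K_{1,B}-K_{2,B})(I+L_2)$ shows that
\begin{equation}\label{res}
(L_1-L_2)(u,u')=(K_1-K_2)(|u-u'|)+O(\Delta(r)).
\end{equation}
Since $K_1(0)=K_2(0)=\lambda$, the first term on the right vanishes for $u=u'$, and $K_{1,B}-K_{2,B}$ has trace zero. Along the segment $K_\theta=\theta K_1+(1-\theta)K_2$, we therefore have
$$\frac{\rm d}{{\rm d}\theta}\log D_\theta=-\operatorname{tr}\big(L_\theta(K_{1,B}-K_{2,B})\big)=O(\Delta(r)).$$
Thus $j_1=j_2$ implies $L_1(x,x')^2-L_2(x,x')^2=O(\Delta(r))$. As long as $L_1(x,x')$ and $L_2(x,x')$ are bounded below by a positive constant, \eqref{res} gives $|K_1(r)-K_2(r)|\le C\Delta(r)$, and Gronwall's inequality applies.

The lower bound always holds for small $r$, because $L(x,x')\to\lambda$ as $r\downarrow0$. This settles the analytic case. Now let $K\ge0$, and choose $\rho>0$ with $K\ge\lambda/2$ on $[0,\rho]$. For $r\le\rho$, we have $L(x,x')\ge K(r)\ge\lambda/2$. For $\rho<r<2\tf$, we use $L(x,x')\ge K_B^j(x,x')$ with a fixed $j>4\tf/\rho$. Restricting the intermediate integration variables to small balls around equally spaced points of $[x,x']$ bounds this below uniformly in $r$.\qed

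\subsection{Proof of Theorem \ref{blindThm}}
The idea is to hide points inside small simplices, so that their contributions to the diagram add up, and then to make the hidden points dependent.

{\bf Cages.} A \emph{cage} is a set $S$ of $d+1$ points whose pairwise distances lie in $(1,1+c)$. Let $\bar S$ be its barycenter. We fix $c\in(0,1/4)$ so small that every cage satisfies $B_{2c}(\bar S)\subset\operatorname{conv}S\subset B_{3/4}(\bar S)$, and we put $\rho=1+1/c$. Then
\begin{equation}\label{cover}
B_r(y)\subset U_r(S)\qquad\text{for all }y\in B_c(\bar S)\text{ and }r\ge\rho .
\end{equation}
Indeed, given $u\in B_r(y)$, some $v\in S$ has $\langle v-y,u-y\rangle\ge c|u-y|$. Since $|v-y|<1$, we get $|u-v|^2\le|u-y|^2-2c|u-y|+1$. So $|u-v|\le|u-y|$ if $|u-y|\ge1/c$, and $|u-v|\le\rho$ otherwise.

Call a cage $S\subset\X$ \emph{occupied} if $\X\setminus S$ has exactly one point $y$ in $B_{3\rho}(\bar S)$, and this \emph{inner point} lies in $B_c(\bar S)$. Then $S\cup\{y\}$ has distance more than $2\rho$ from the rest of $\X$.

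Moving $y$ within $B_c(\bar S)$ does not change the family of occupied cages. Indeed, $y$ has distance less than 1 from all points of $S$, so no cage other than $S$ meets $S\cup\{y\}$. Let $S'$ be another cage, and suppose that some position of $y$ lies in $B_{3\rho}(\bar S')$. By \eqref{cover}, so does a vertex of $S$. This vertex is not in $B_c(\bar S')$, so $S'$ is unoccupied for every position of $y$.

{\bf Additivity.} Let $S_1,\dots,S_N$ be occupied cages in a finite set $\X$, with inner points $y_1,\dots,y_N$. We claim that
\begin{equation}\label{add}
\beta_q^{b,t}(\X)-\one\{t<\rho\}\sum_{i\le N}\beta_q^{b,t}(S_i\cup\{y_i\})\quad\text{does not depend on }y_1,\dots,y_N .
\end{equation}
For $t<\rho$, the sets $U_t(S_i\cup\{y_i\})$ are disjoint from each other and from the remaining balls. For $b\ge\rho$, neither $U_b(\X)$ nor $U_t(\X)$ depends on the inner points, by \eqref{cover}. Finally, let $b<\rho\le t$. Then $U_t(\X)$ does not depend on the inner points, and $U_b(\X)$ is the disjoint union of the sets $U_b(S_i\cup\{y_i\})$ and a set that does not depend on them. Moreover, $U_b(S_i\cup\{y_i\})$ lies in the star-shaped subset $U_\rho(S_i)$ of $U_t(\X)$. So the image of its homology does not depend on $y_i$. This proves \eqref{add}.

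{\bf The process.} Two occupied cages of $\PP$ are \emph{twins} if their barycenters are within $10\rho$ of each other and no third occupied cage has its barycenter within $10\rho$ of either. Twins occur with positive intensity. Independently for each pair of twins $S,S'$, we replace the inner points by $\bar S+R\Theta$ and $\bar S'+R\Theta'$. Here $R,\Theta,\Theta'$ are independent, $R$ is distributed as the norm of a uniform point of $B_c(o)$, and $\Theta,\Theta'$ are uniform directions. Let $\PP'$ be the result.

The rule has bounded range and commutes with isometries. So $\PP'$ is stationary, isotropic and finitely dependent, and all its moments are finite. With positive probability, it contains $2d+4$ distinct points satisfying the equation $|y-\bar S|=|y'-\bar S'|$. This has probability zero for a Poisson process, so $\PP'$ is not Poisson.

The position of an inner point does not affect which cages are twins. Hence, by the Mecke formula, the inner point of a twin cage $S$ of $\PP$ is uniform in $B_c(\bar S)$ given the cage. Its replacement has the same law. By \eqref{add}, moving the inner points of all twin cages with $B_{3\rho}(\bar S)\subset W_n$ leaves $\E[\beta_q^{b,t}(\PP_n)]$ unchanged. The other moved points that affect $W_n$ lie within a bounded distance of $\partial W_n$. Before and after the move, they belong to $o(n)$ simplices of dimension $q$ or $q+1$ in expectation. Hence $\hb_q^{b,t}(\PP')=\hb_q^{b,t}(\PP)$.\qed

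\subsection{Proof of Corollary \ref{testCor}}
Let $\PP$ be ergodic. The non-negative variables $n^{-1}\beta_q^{b,t}(\PP_n)$ converge almost surely and their means converge to the same limit, so they converge in $L^1$. For $q\le1$ and $t<\tf$, the means are bounded by the intensities of points and of pairs at distance at most $2\tf$. By dominated convergence, $T_n$ converges in $L^1$ to
$$D(\PP)=\sum_{q=0}^1\iint_{0\le b\le t<\tf}\big|\hb_q^{b,t}(\PP)-\hb_q^{b,t}(\PP^0)\big|\d b\d t .$$
Since $D(\PP^0)=0$, the critical values tend to zero. So the power tends to one whenever $D(\PP)>0$. By right-continuity, $D(\PP)=0$ only if $\PP$ and $\PP^0$ are $\tf$-equivalent. The level is at most $\alpha$ by construction, and the remaining assertions follow from Theorems \ref{mainThm}, \ref{bddThm} and \ref{coxThm}.\qed

\end{document}
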